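\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bb}{{\bar B}}
\newcommand{\ABB}{AB\Bb}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\Req}{\mathit{Req}}
\newcommand{\Due}{\mathit{Due}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\tin}{t_{\mathrm{in}}}
\newcommand{\tfin}{t_{\mathrm{fin}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1.}\ }

\title{A short proof that the interval temporal logic $\ABB$\\
is EXPSPACE-complete over the natural numbers}
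\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits $\ABB$, the interval temporal logic with modalities for Allen's
relations ``meets'', ``begins'', and ``begun by''. Montanari, Puppis, Sala, and Sciavicco
showed that its satisfiability problem over the natural numbers and their prefixes is
EXPSPACE-complete, using a contraction method and two small-model theorems. We give a
proof that needs none of these. We first show that a formula is satisfiable exactly when a
finite graph, whose vertices are sets of atoms, has an accepting path. Each direction is a
single direct construction that covers finite and infinite structures. Then we obtain the
upper bound from graph reachability, and the lower bound from one tiling formula that
again covers both kinds of structures.
\end{abstract}

\section{Introduction}

In an interval temporal logic, formulas are true or false of periods of time rather than
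of instants. The logic HS of Halpern and Shoham~\cite{HS} has a modality for each of
Allen's relations between distinct intervals~\cite{Allen}. It is undecidable over the
usual time flows, so much attention has gone to its fragments; those that are decidable
over finite orders and over $\mathbb N$ are classified in~\cite{classification}. A basic
ingredient of that classification is the theorem of Montanari, Puppis, Sala, and
Sciavicco~\cite{MPSS} that the fragment $\ABB$ is EXPSPACE-complete over $\mathbb N$ and
its prefixes.

Their proof draws a model as a triangular grid labeled by atoms, called a compass
structure, and obtains the upper bound in three stages. First, a contraction lemma cuts
out the strip between two similar rows, and a case analysis shows that consistency and
fulfillment survive. This bounds the length of finite models. Second, infinite models are
transformed into periodic ones with bounded threshold and period. Third, a procedure
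searches for such small models row by row, keeping a counter, the sets of atoms of two
adjacent rows, and a function that aligns them. The proofs for the last two stages are in
the report~\cite{report}. Bresolin, Sala, and Sciavicco~\cite{BSS} follow the same plan,
with more bookkeeping, for the larger logic $\ABB\bar L$. Bozzelli and Peron~\cite{BP}
handle $\ABB$ through hybrid logic and automata, but under the homogeneity assumption,
where the label of an interval is determined by those of its points. Here, as
in~\cite{MPSS}, labels are arbitrary.

In this paper, we replace the three stages by two short lemmas, in which no model is cut,
pumped, or made periodic. We add to every atom a set of \emph{due} requests, namely, those
that its column promises to fulfill before the next deadline. The sets of atoms in the
rows of any model then form an accepting path in a fixed finite graph. Conversely, along
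an accepting path, \emph{every} locally consistent way of extending a column fulfills its
requests, so a model is obtained by making arbitrary choices. Nothing about the alignment
of rows has to be remembered, and no bound on the size of models has to be known in
advance. Small models come out as a by-product.

Several ingredients are borrowed. The geometric view of intervals is
Venema's~\cite{Venema}. Observables, requests, the abstraction of a row by its set of
atoms, and the use of local conditions between adjacent rows are
from~\cite{MPSS,report}. Threading runs through a sequence of sets of types is familiar
from quasimodels for first-order temporal logic~\cite{HWZ}. Due sets adapt the breakpoint
construction of Miyano and Hayashi~\cite{MH}. Since we read them off the model and store
them in the atoms, we need neither alternating automata nor the reduction to memoryless
runs that usually precedes that construction. The lower bound keeps the encoding
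of~\cite{MPSS}, with tiles and a binary counter on unit intervals, and applies it to
corridors of finite length. Our contribution is the short argument that results from
combining these ideas. It assumes only Savitch's theorem and the hardness of corridor
tiling.

Section~\ref{sec:logic} presents the logic and its compass structures.
Section~\ref{sec:deciding} reduces satisfiability to reachability in a finite graph.
Section~\ref{sec:complexity} proves the two complexity bounds, and
Section~\ref{sec:conclusions} comments on the scope of the method.

\section{The logic $\ABB$}\label{sec:logic}

This section recalls the logic, defines our atoms, and restates the semantics in terms of
labeled grids.

\subsection{Syntax and semantics}

Formulas are generated from propositional variables $a$ by the grammar
\[
\varphi ::= a \mid \neg\varphi \mid \varphi\vee\varphi \mid
\ang{A}\varphi \mid \ang{B}\varphi \mid \ang{\Bb}\varphi .
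\]
The other Boolean connectives and $[R]\varphi=\neg\ang{R}\neg\varphi$ are abbreviations.
Throughout, $R$ ranges over $\{A,B,\Bb\}$.

An \emph{interval structure} consists of a \emph{length} $N$, with $2\le N\le\omega$, and
a map $\sigma$ that gives a set of variables to each \emph{interval} $[x,y]$, where
$0\le x<y<N$. The relations $A$, $B$, and $\Bb$ consist of the following pairs of
intervals:
\[
[x,y]\;A\;[y,z],\qquad
[x,y]\;B\;[x,z]\ \text{ for } z<y,\qquad
[x,y]\;\Bb\;[x,z]\ \text{ for } z>y .
\]
A variable $a$ holds at $I$ if $a\in\sigma(I)$, the connectives have their usual meaning,
and $\ang{R}\alpha$ holds at $I$ if $\alpha$ holds at some $J$ with $I\,R\,J$. A structure
\emph{satisfies} $\varphi$ if $\varphi$ holds at one of its intervals. The satisfiability
problem has three variants, according to whether $N$ must be finite, must be $\omega$, or
is unrestricted. We treat all three.

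None of the relations decreases the left endpoint. Hence, if $\varphi$ holds at $[x,y]$,
we may discard the numbers below $x$ and shift the others down by $x$. This keeps finite
structures finite and infinite ones infinite. It is therefore enough to look for
\emph{models} of $\varphi$, by which we mean structures where $\varphi$ holds at some
interval $[0,y]$.

\subsection{Atoms and dependencies}

Fix a formula $\varphi$. Let $\Sub$ be the set of its subformulas, and let
$|\varphi|=|\Sub|$. An \emph{atom} $F$ consists of five subsets of $\Sub$: the
\emph{observables} $\Obs(F)$, the \emph{requests} $\Req_A(F)$, $\Req_B(F)$,
$\Req_\Bb(F)$, and the \emph{due set} $\Due(F)$. We require the following equivalences
whenever the formula on the left is in $\Sub$:
\begin{align*}
\neg\alpha\in\Obs(F) &\iff \alpha\notin\Obs(F),\\
\alpha\vee\beta\in\Obs(F) &\iff \alpha\in\Obs(F)\text{ or }\beta\in\Obs(F),\\
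\ang{R}\alpha\in\Obs(F) &\iff \alpha\in\Req_R(F).
\end{align*}
The due set is unconstrained. There are at most $2^{5|\varphi|}$ atoms.

One dependency between atoms describes the passage from $[x,y]$ to $[x,y+1]$. We call $G$
a \emph{successor} of $F$ if
\begin{align}
\Req_B(G) &= \Obs(F)\cup\Req_B(F), \tag{D1}\\
\Req_\Bb(F) &= \Obs(G)\cup\Req_\Bb(G), \tag{D2}\\
\Due(F) &\subseteq \Obs(G)\cup\Due(G). \tag{D3}
\end{align}
Condition (D2) allows a request to be postponed forever. We shall exclude this by means
of (D3), which says that a due formula stays due until it is observed.

\subsection{Compass structures}

We draw the interval $[x,y]$ as the point $(x,y)$ in \emph{column} $x$ and \emph{row} $y$
of a grid, and we carry the relations $A,B,\Bb$ over to points. Thus column $x$ starts at
$(x,x+1)$ and runs upwards, while row $y$ has just $y$ points. Given a labeling $\cL$ of
the points by atoms, we write $\Obs(p)$ for $\Obs(\cL(p))$, and likewise for the other
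components.

\begin{definition}
A \emph{compass structure} of length $N$ is a labeling $\cL$ of the points $(x,y)$,
$0\le x<y<N$, by atoms such that, for every point $p$ and every relation $R$,
\begin{equation}
\Req_R(p)=\bigcup_{q\,:\,p\,R\,q}\Obs(q). \tag{$*$}
\end{equation}
It \emph{features} $\varphi$ if $\varphi\in\Obs(0,y)$ for some $y$.
\end{definition}

\begin{proposition}\label{prop:compass}
The formula $\varphi$ has a model of length $N$ iff some compass structure of length $N$
features it.
\end{proposition}

\begin{proof}
Given a model, let $\Obs(p)$ be the set of subformulas that hold at $p$, define the
requests by $(*)$, and leave the due sets empty. The semantic clauses say that these labels
are atoms. Given a compass structure, let $\sigma(p)$ be the set of variables in
$\Obs(p)$. By induction, each $\alpha\in\Sub$ holds at $p$ iff $\alpha\in\Obs(p)$. Indeed,
the Boolean cases follow from the definition of atoms, and $\ang{R}\alpha\in\Obs(p)$ iff
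$\alpha\in\Req_R(p)$ iff $\alpha\in\Obs(q)$ for some $q$ with $p\,R\,q$.
\end{proof}

\section{Deciding satisfiability of $\ABB$ formulas}\label{sec:deciding}

In this section, we translate compass structures into paths of a finite graph, and then
paths back into compass structures.

\begin{definition}\label{def:graph}
The vertices of the graph $\Gamma_\varphi$ are the sets of atoms. There is an edge
$S\to S'$ if
\begin{itemize}
\item[(E1)] every $F\in S$ has a successor in $S'$, and
\item[(E2)] there is $G\in S'$ such that $\Req_B(G)=\emptyset$ and
  $\Req_A(F)=\Obs(G)\cup\Req_\Bb(G)$ for all $F\in S$.
\end{itemize}
A vertex $S$ is
\begin{itemize}
\item \emph{initial} if some $G\in S$ has $\Req_B(G)=\emptyset$ and
  $\varphi\in\Obs(G)\cup\Req_\Bb(G)$;
\item \emph{final} if $\Req_A(F)=\Req_\Bb(F)=\emptyset$ for all $F\in S$;
\item \emph{full} if $\Due(F)=\Req_\Bb(F)$ for all $F\in S$;
\item \emph{clear} if $\Due(F)=\emptyset$ for all $F\in S$.
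\end{itemize}
A path $(S_y)_{0<y<N}$, where $2\le N\le\omega$ and vertices may repeat, is
\emph{accepting} if $S_1$ is initial and either $N$ is finite and $S_{N-1}$ is final, or
$N=\omega$ and the path visits both full vertices and clear vertices infinitely often.
\end{definition}

Informally, (E1) continues the existing columns into the next row, and (E2) starts the new
column.

\subsection{From compass structures to paths}

\begin{lemma}\label{lem:topath}
If a compass structure $\cL$ of length $N$ features $\varphi$, then $\Gamma_\varphi$ has an
accepting path $(S_y)_{0<y<N}$.
\end{lemma}

\begin{proof}
Due sets do not occur in $(*)$, so we are free to redefine them. If $N$ is finite, we make
them empty. If $N=\omega$, we choose deadlines $1=c_0<c_1<\cdots$ such that every
$\Bb$-request of every point $(x,c_i)$ is observed at some $(x,z)$ with $c_i<z<c_{i+1}$.
Any large enough $c_{i+1}$ will do, because row $c_i$ has finitely many points, each with
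finitely many requests. We then put
\[
\Due(x,y)=\bigcup_{y<z<c_{i+1}}\Obs(x,z)\qquad\text{for } c_i\le y<c_{i+1}.
\]
Condition (D3) holds between $\cL(x,y)$ and $\cL(x,y+1)$: its left side is empty if $y+1$
is a deadline, and its two sides are equal otherwise.

In either case, let $S_y=\{\cL(x,y): x<y\}$. Conditions (D1) and (D2) between $\cL(x,y)$
and $\cL(x,y+1)$ follow from $(*)$, so (E1) holds for $S_y$ and $S_{y+1}$. Also by $(*)$,
the atom $G=\cL(y,y+1)$ has no $B$-requests, and $\Obs(G)\cup\Req_\Bb(G)$ is the set of all
formulas observed in column $y$. For $y=0$ this set contains $\varphi$, so $S_1$ is
initial. For $y>0$ it equals $\Req_A(x,y)$ for every $x<y$, which gives (E2). If $N$ is
finite, then $S_{N-1}$ is final by $(*)$. If $N=\omega$, then every $S_{c_i}$ is full and
every $S_{c_{i+1}-1}$ is clear.
\end{proof}

\subsection{From paths to compass structures}

\begin{lemma}\label{lem:frompath}
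If $\Gamma_\varphi$ has an accepting path $(S_y)_{0<y<N}$, then some compass structure of
length $N$ features $\varphi$.
\end{lemma}

\begin{proof}
Start column $0$ with an atom $\cL(0,1)\in S_1$ that witnesses that $S_1$ is initial. Start
every other column $x$ with an atom $\cL(x,x+1)\in S_{x+1}$ that witnesses (E2) for the
edge $S_x\to S_{x+1}$. Extend each column by (E1), taking for $\cL(x,y+1)$ any successor of
$\cL(x,y)$ in $S_{y+1}$. Then $\cL(x,y)\in S_y$ at every point, although some atoms of
$S_y$ may remain unused. We verify $(*)$ at a point $(x,y)$.

\step{Relation $B$}
We have $\Req_B(x,x+1)=\emptyset$, so (D1) and induction on $y$ give
$\Req_B(x,y)=\bigcup_{x<z<y}\Obs(x,z)$.

\step{Relation $\Bb$}
Iterating (D2), we obtain, for $y\le z<N$,
\[
\Req_\Bb(x,y)=\Req_\Bb(x,z)\cup\bigcup_{y<z'\le z}\Obs(x,z').
\]
Hence every formula observed in column $x$ above row $y$ is in $\Req_\Bb(x,y)$. Suppose
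that some $\alpha\in\Req_\Bb(x,y)$ is never observed there. Then
$\alpha\in\Req_\Bb(x,z)$ whenever $y\le z<N$. If $N$ is finite, this is impossible, since
$S_{N-1}$ is final. If $N=\omega$, take $z\ge y$ such that $S_z$ is full. Then
$\alpha\in\Due(x,z)$, and (D3) gives $\alpha\in\Due(x,z')$ for all $z'\ge z$. So no
$S_{z'}$ with $z'\ge z$ is clear, a contradiction.

\step{Relation $A$}
If $y+1=N$, both sides of $(*)$ are empty, since $S_y$ is final. Otherwise, the choice of
$\cL(y,y+1)$ gives $\Req_A(x,y)=\Obs(y,y+1)\cup\Req_\Bb(y,y+1)$. By the case of $\Bb$, this
is $\bigcup_{y<z<N}\Obs(y,z)$.

\smallskip
Finally, $\varphi\in\Obs(0,1)\cup\Req_\Bb(0,1)=\bigcup_{0<z<N}\Obs(0,z)$, so $\cL$ features
$\varphi$.
\end{proof}

Decidability now follows. We write $\to^*$ for reachability in $\Gamma_\varphi$, and
$\to^+$ for reachability in at least one step.

\begin{theorem}\label{th:graph}
The formula $\varphi$ is satisfied by a finite structure iff $S\to^*S'$ for some initial
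$S$ and final $S'$. It is satisfied by an infinite structure iff
$S\to^*S'\to^+S''\to^+S'$ for some initial $S$, full $S'$, and clear $S''$.
\end{theorem}

\begin{proof}
Since $\Gamma_\varphi$ is finite, the two conditions say that it has a finite,
respectively infinite, accepting path. Apply Proposition~\ref{prop:compass} and
Lemmas~\ref{lem:topath} and~\ref{lem:frompath}.
\end{proof}

\begin{remark}
We shall not need small models, but counterparts of the two small-model theorems
of~\cite{MPSS} follow at once. The graph has at most $K=2^{2^{5|\varphi|}}$ vertices, so a
shortest finite accepting path yields a model of length at most $K+1$.

An infinite accepting path can be taken with $S_{y+p}=S_y$ for all $y\ge h$, where
$1\le h\le K$ and $1\le p\le 2K$. In Lemma~\ref{lem:frompath}, let each (E2) witness depend
only on the edge, and each successor only on the edge and the atom being extended. Among
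the rows $h,h+p,\dots,h+Kp$ of $\cL$, two, say $y_0<y_0+d$, have the same set of atoms. For
$x<y_0+d$, choose $g(x)<y_0$ with $\cL(x,y_0+d)=\cL(g(x),y_0)$. Induction on $y$ gives
\[
\cL(x,y)=
\begin{cases}
\cL(g(x),y-d) & \text{if } x<y_0+d\le y,\\
\cL(x-d,y-d) & \text{if } y_0+d\le x<y.
\end{cases}
\]
These are the periodicity conditions of~\cite{MPSS}, with threshold $y_0$, period $d$, and
binding $g$, and we have $y_0+d\le 3K^2<2^{2^{7|\varphi|}}$.
\end{remark}

\section{Matching complexity bounds for $\ABB$}\label{sec:complexity}

We now determine the complexity of the three variants of the problem, beginning with the
lower bound.

An instance $\cT=(T,H,V,\tin,\tfin,n)$ of the \emph{exponential-corridor tiling problem}
has a finite set $T$ of tiles, relations $H,V\subseteq T\times T$, tiles $\tin,\tfin\in T$,
and a number $n\ge1$ in unary. It asks for a tiling of a rectangle of height $2^n$ and any
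finite width that respects $H$ horizontally and $V$ vertically, with $\tin$ in the lower
left corner and $\tfin$ in the upper right one. If we list the cells column by column, a
\emph{tiling} is a word $w_0\cdots w_\ell$ over $T$ such that
\begin{itemize}
\item[(i)] $w_0=\tin$, $w_\ell=\tfin$, and $2^n$ divides $\ell+1$;
\item[(ii)] $w_j\,V\,w_{j+1}$ whenever $j<\ell$ and $2^n$ does not divide $j+1$;
\item[(iii)] $w_j\,H\,w_{j+2^n}$ whenever $j+2^n\le\ell$.
\end{itemize}
Deciding whether a tiling exists is EXPSPACE-complete (see~\cite{vEB}, and~\cite{BPearce}
for the formulation with an initial and a final tile).

\begin{lemma}\label{lem:hard}
From $\cT$ one can compute in polynomial time a formula $\varphi_\cT$, without
$\ang{\Bb}$, that has both a finite and an infinite model if $\cT$ has a tiling, and is
unsatisfiable otherwise.
\end{lemma}

\begin{proof}
The variables are the tiles and $n$ bits $b_0,\dots,b_{n-1}$. We say that a position $x<N$
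\emph{carries} a variable $a$ if $x+1<N$ and $a\in\sigma([x,x+1])$. The \emph{value} of $x$
is the sum of $2^i$ over the bits $b_i$ that it carries. The formula $u=[B]\bot$ holds
exactly at the intervals $[x,x+1]$. Therefore
\[
\lft(a)=(u\wedge a)\vee\ang{B}(u\wedge a)
\qquad\text{and}\qquad
\rgt(a)=\ang{A}(u\wedge a)
\]
say that the left, respectively right, endpoint carries $a$, and
$e=\bigwedge_{i<n}(\lft(b_i)\leftrightarrow\rgt(b_i))$ says that the two endpoints have the
same value. Writing $\oplus$ for exclusive or, let
\begin{align*}
\psi_1 &= u\rightarrow\bigwedge_{i<n}\Bigl(\rgt(b_i)\leftrightarrow
   \bigl(\lft(b_i)\oplus\bigwedge_{k<i}\lft(b_k)\bigr)\Bigr),\\
\psi_2 &= \Bigl(u\wedge\bigvee_{i<n}\neg\lft(b_i)\Bigr)\rightarrow
   \bigwedge_{(t,t')\in T^2\setminus V}\neg\bigl(\lft(t)\wedge\rgt(t')\bigr),\\
\psi_3 &= \bigl(e\wedge[B]\neg e\bigr)\rightarrow
   \bigwedge_{(t,t')\in T^2\setminus H}\neg\bigl(\lft(t)\wedge\rgt(t')\bigr),\\
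\chi &= \lft(\tin)\wedge\rgt(\tfin)\wedge
   \bigwedge_{i<n}\bigl(\neg\lft(b_i)\wedge\rgt(b_i)\bigr)\wedge
   [B]\bigvee_{t\in T}\rgt(t).
\end{align*}
Put $\psi=\psi_1\wedge\psi_2\wedge\psi_3$ and
$\varphi_\cT=\ang{A}\chi\wedge[A]\psi\wedge[A][A]\psi$. This formula is computable in
polynomial time. It holds at an interval ending in $s$ iff $\chi$ holds at some
$[s,s+\ell]$ and $\psi$ holds at every $[x,y]$ with $x\ge s$.

At $[x,x+1]$, the formula $\psi_1$ says that the value increases by one modulo $2^n$.
Suppose that
\begin{equation}
\text{every position $s+j<N$, with $j\ge0$, has value $j\bmod 2^n$.} \tag{$\dagger$}
\end{equation}
Then, at $[s+j,s+j']$, the premise of $\psi_2$ says that $j'=j+1$ and $2^n$ does not divide
$j+1$, and the premise of $\psi_3$ says that $j'=j+2^n$.

\step{From structures to tilings}
Let $\varphi_\cT$ hold at an interval ending in $s$, with $\chi$ true at $[s,s+\ell]$. By
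$\chi$, position $s$ has value $0$, so $\psi_1$ gives $(\dagger)$. Again by $\chi$, position
$s+\ell$ has value $2^n-1$, and for each $j\le\ell$ we can pick a tile $w_j$ carried by
$s+j$, with $w_0=\tin$ and $w_\ell=\tfin$. This gives (i). Conditions (ii) and (iii) follow
from $\psi_2$ and $\psi_3$, whichever tiles were picked.

\step{From tilings to models}
Let $w_0\cdots w_\ell$ be a tiling, let $s=1$, and let $N$ be either $\ell+3$ or $\omega$.
Let position $1+j$ carry $w_j$ for $j\le\ell$, place no other tiles, and place the bits
according to $(\dagger)$. This is possible for $N=\ell+3$ too: the last position carries
nothing, and its prescribed value is $(\ell+1)\bmod 2^n=0$. Now $\chi$ holds at
$[1,1+\ell]$ by (i), and $\psi$ holds at every $[x,y]$ with $x\ge1$ by $(\dagger)$, (ii),
and (iii). So $\varphi_\cT$ holds at $[0,1]$.
\end{proof}

For the upper bound, we search $\Gamma_\varphi$ without writing it down, as is customary
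for B\"uchi automata~\cite{VW}.

\begin{lemma}\label{lem:upper}
Each of the three variants of the satisfiability problem for $\ABB$ is in EXPSPACE.
\end{lemma}

\begin{proof}
A vertex of $\Gamma_\varphi$ can be stored in $2^{5|\varphi|}$ bits. Whether it is initial,
final, full, or clear, and whether two vertices form an edge, can be tested in space
$2^{O(|\varphi|)}$ by running through atoms and pairs of atoms. To check either condition
of Theorem~\ref{th:graph}, a nondeterministic machine guesses the two or three vertices
named there, and then guesses the connecting paths one edge at a time. It never holds more
than five vertices. For the unrestricted variant, it first guesses which condition to
check. By Savitch's theorem~\cite{Savitch}, nondeterministic space $f$ is contained in
deterministic space $f^2$ for every space-constructible $f\ge\log$, which proves the claim.
\end{proof}

Lemmas~\ref{lem:hard} and~\ref{lem:upper} together give the main theorem of~\cite{MPSS}.

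\begin{theorem}
Satisfiability of $\ABB$ formulas is EXPSPACE-complete over $\mathbb N$, over the finite
prefixes of $\mathbb N$, and over the union of the two classes. In each case, hardness
already holds for the fragment $AB$.
\end{theorem}

\section{Conclusions}\label{sec:conclusions}

We have proved the EXPSPACE-completeness of $\ABB$ over the natural numbers and their
prefixes without any surgery on models. The upper bound rests on two facts. Every row is
finite, so all its requests can be given a common deadline. Moreover, every request names
the column that must fulfill it, so no harm is done when an atom of a vertex is used by no
column. The second fact fails for the modalities $\ang{\bar A}$ (``met by'') and
$\ang{\bar L}$ (``before''), whose requests can be served by any of several earlier
columns. In particular, the argument as it stands does not cover the logic $\ABB\bar L$
of~\cite{BSS}, and it would be interesting to find an equally short proof for that logic.

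\end{document}
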